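# Energy equality for the Abels–Garcke–Grün model under an Onsager-type condition, and regularity for the 3D Cahn–Hilliard equation with variable mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke, Lv and Wu proved the energy equality for two-phase flows with unmatched densities, assuming constant mobility, a constant gradient coefficient, and integrability of $v$, $\nabla v$ and $\partial_tv$. They asked whether variable coefficients can be treated and whether the classical Navier–Stokes criteria suffice. We answer each question affirmatively. For arbitrary coefficients we remove their hypothesis on $\partial_tv$ and weaken the others. For an open class of coefficients, an Onsager-type condition on $v$ alone suffices. This class contains every mobility with $\max b/\min b<31+8\sqrt{15}\approx61.98$ when the gradient coefficient is constant. For the same class we prove that all weak solutions of the three-dimensional convective Cahn–Hilliard equation with logarithmic potential are strong for positive times.

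## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. The model of [1] is

$$\partial_t(\rho v)+\operatorname{div}(v\otimes m)-\operatorname{div}(2\nu\,\mathbb Dv)+\nabla p=-\varphi\nabla\mu,\qquad \operatorname{div}v=0,$$

$$\partial_t\varphi=\operatorname{div}(b\nabla\mu-\varphi v),\qquad \mu=-\operatorname{div}(a\nabla\varphi)+\tfrac12a'|\nabla\varphi|^2+\Psi'(\varphi),\tag{1}$$

with $v=0$ and $\partial_n\varphi=\partial_n\mu=0$ on $\partial\Omega$. Here $m=\rho v+J$ and $J=-\rho'b\nabla\mu$. The coefficients $\rho,\nu,a,b$ are positive $C^2$ functions of $\varphi\in[-1,1]$, and $\rho$ is affine. We write $a_*,a^*,b_*,b^*$ for the minima and maxima of $a$ and $b$.

The potential is $\Psi(s)=\Psi_0(s)-\frac{\Theta_0}2s^2$, where $\Psi_0\in C[-1,1]\cap C^2(-1,1)$ is convex and $\Psi_0'(s)\to\pm\infty$ as $s\to\pm1$. This includes the Flory–Huggins potential. The energy is

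$$\mathcal E=K+E,\qquad K=\tfrac12\int\rho|v|^2,\qquad E=\int\Big(\tfrac12a|\nabla\varphi|^2+\Psi(\varphi)\Big).$$

Unmarked integrals are over $\Omega$. We write $\|\cdot\|_p$ for the spatial $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The symbol $L^qX$ means $L^q(I;X)$ on the time interval $I$ under discussion. The subscript "loc" means on every compact $I\subset(0,\infty)$. Put

$$\langle F,w\rangle=-\int2\nu\,\mathbb Dv:\mathbb Dw-\int\varphi\nabla\mu\cdot w,\qquad \mathcal T(m,u,w)=\int u\cdot(m\cdot\nabla)w .$$

A *weak solution* has the following properties on every interval $[0,T]$.

- **(W1)** $v\in C_wL^2_\sigma\cap L^2H^1_0$, $\varphi\in C_wH^1\cap L^2H^2$ and $\mu\in L^2H^1$. Moreover $\partial_n\varphi=0$ and $|\varphi|<1$ a.e.
- **(W2)** The first equation in (1) holds in $L^2(H^1)'$, with zero boundary flux, and the second holds a.e.
- **(W3)** $\frac d{dt}\int\rho v\cdot w=\mathcal T(m,v,w)+\langle F,w\rangle$ for all solenoidal $w\in C_c^\infty(\Omega)$.
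- **(W4)** $\mathcal E(t)\le\mathcal E(0)$ for all $t$.

For the Flory–Huggins potential such solutions exist for all finite-energy data with mean $\bar\varphi\in(-1,1)$ [2]. By (W2), $\bar\varphi$ is constant and $\partial_t\rho+\operatorname{div}m=0$ with zero boundary flux. The *energy equality* is

$$\mathcal E(t)+\int_0^t\!\!\int\big(2\nu|\mathbb Dv|^2+b|\nabla\mu|^2\big)=\mathcal E(0)\qquad\text{for all }t\ge0.\tag{EE}$$

### 1.2 Previous results

The best result I know for unmatched densities is due to Garcke, Lv and Wu [3, Theorem 2.1]. They prove (EE) when $a$ and $b$ are constant and, for some $q,r\ge2$ and on every $[0,T]$,

$$\nabla v\in L^qL^r,\qquad v\in L^{\frac{2q}{q-2}}L^{\frac{2r}{r-2}},\qquad \partial_tv\in L^{\frac q{q-1}}L^{r_*}.\tag{2}$$

Here $r_*=\max\{1,\frac{3r}{4r-3}\}$ if $r\ne3$, and $r_*>1$ if $r=3$. They leave open the case of variable $a,b$ (their Remark 2.2) and the sufficiency of the Navier–Stokes criteria (their Remark 2.3). Matched densities on the torus are treated in [4, 5].

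For the Navier–Stokes equations, the classical criteria are those of Lions ($v\in L^4L^4$) [6] and Shinbrot [7]. Gradient criteria are due to Berselli and Chiodaroli [8], Besov criteria go back to [9, 10], and weak-in-time criteria are due to Cheskidov and Luo [11].

For (1) in three dimensions, regularization of weak solutions is known for constant mobility. See [12] for constant $a$, and [13] for $v=0$ and a strictly convex gradient energy. For variable mobility it is known in two dimensions [14, 15]. In three dimensions, [15] gives strong solutions for short times or near energy minimizers, and [3] lists global regularity as open.

### 1.3 New results

Define

$$\kappa=\max\Big\{0,\ \max_{[-1,1]}(1/a)''\Big\},\qquad \gamma=\frac{2\sqrt{b_*b^*}}{b_*+b^*},\qquad \alpha_0=\frac{\gamma}{1+4c_1\kappa^{3/2}},$$

where $c_1=c_1(\Omega,a_*,a^*)$ is the constant in Lemma 2. The number $\alpha_0$ does not depend on the solution. If $1/a$ is concave, in particular if $a$ is constant, then

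$$\alpha_0>\tfrac14\iff b^*/b_*<31+8\sqrt{15}.$$

Extend $v$ by zero to $\mathbb R^3$ and put $\tau_\xi v=v(\cdot+\xi)-v$. Our Onsager-type condition is

$$\lim_{\xi\to0}\frac1{|\xi|}\int_I\int_{\mathbb R^3}|\tau_\xi v|^3=0\qquad\text{for every compact }I\subset(0,\infty).\tag{O}$$

**Theorem 1.** *A weak solution satisfies (EE) in each of the following cases.*

**(A)** *Condition (O) holds, and at least one of the following is true: $\alpha_0>\frac14$; $\rho$ is constant; $\varphi$ is continuous on $\overline\Omega\times(0,\infty)$.*

**(B)** *The coefficients are arbitrary, $\nabla v\in L^q_{\rm loc}L^r$ and $v\in L^{\hat q}_{\rm loc}L^{\hat r}$, where $1<q<\infty$, $2\le r<\infty$ and*

$$\frac1r+\frac1{\hat r}=\frac12,\qquad \frac1q+\frac1{\hat q}\le\frac12+\delta .$$

*Here $\delta>0$ depends only on $\Omega,a,b$.*

**Corollary.** *Each of the following implies (O), and hence implies (EE) when $\alpha_0>\frac14$.*

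1. *$v\in L^q_{\rm loc}L^s$, with $\frac1q+\frac1s\le\frac12$ and $s\ge4$, or with $\frac1q+\frac3s\le1$ and $3\le s\le4$.*
2. *$v\in L^3_{\rm loc}B^{1/3}_{3,\infty}(\mathbb R^3)$.*
3. *$\nabla v\in L^q_{\rm loc}L^r$, with $\frac1q+\frac6{5r}\le1$ and $r\ge\frac95$, or with $\frac1q+\frac3r\le2$ and $\frac32\le r\le\frac95$.*
4. *$v\in L^{q,\infty}_{\rm loc}L^s$, with $\frac1q+\frac1s=\frac12$ and $4<s\le\infty$.*

Constant coefficients have $\alpha_0=1$. So in the setting of [3], the Lions, Shinbrot and Berselli–Chiodaroli criteria hold unchanged. Part (B) treats all coefficients under hypotheses weaker than (2). I do not know whether (O) alone suffices when $\rho$ is nonconstant and $\alpha_0\le\frac14$.

The next theorem uses only (W1) and (W2). It therefore applies to any prescribed drift as in (W1), including $v=0$.

**Theorem 2.** *Assume (W1) and (W2).*

1. *For every $\alpha<\alpha_0$, we have $\int_t^{t+h}\|\nabla\mu\|^2\le Ch^\alpha$ locally uniformly in $(0,\infty)$.*
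2. *There is $p_1=p_1(\Omega,a,b)\in(2,\infty)$ such that $\nabla\mu\in L^{p_1}_{\rm loc}L^2$.*
3. *If $\alpha_0>\frac14$, then $\varphi$ is continuous on $\overline\Omega\times(0,\infty)$.*
4. *Whenever $\varphi$ is continuous there,*
$$\varphi\in L^\infty_{\rm loc}W^{2,6},\qquad \partial_t\varphi\in L^2_{\rm loc}H^1,\qquad \mu\in L^\infty_{\rm loc}H^1\cap L^2_{\rm loc}H^3 .$$

The main new tools are a monotonicity formula (§3.1) and a density-weighted solenoidal mollification (§4). The pressure is never reconstructed.

## 2. The free energy

Put $\lambda=\mu+\Theta_0\varphi$, $y=\|\nabla\lambda\|$, $Y=1+y$, and

$$E_0(\psi)=\int\Big(\tfrac12a(\psi)|\nabla\psi|^2+\Psi_0(\psi)\Big).$$

We abbreviate $E_0(\varphi(t))$ to $E_0(t)$. On mean-zero elements of $(H^1)'$ we use the Hilbert norm $\|f\|_*=\sup\{\langle f,\phi\rangle:\|\nabla\phi\|\le1\}$. The evolution equation in (1) becomes

$$\partial_t\varphi=\operatorname{div}(b\nabla\lambda-Z),\qquad Z=\Theta_0b\nabla\varphi+\varphi v\in L^\infty L^2 .\tag{3}$$

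In particular $\|\partial_t\varphi\|_*+\|\nabla\mu\|\le CY$.

Call $t$ *good* if at that time $\varphi\in H^2$, $\partial_n\varphi=0$, $|\varphi|<1$ a.e., $\mu\in H^1$, and the formula for $\mu$ holds. Almost every time is good.

**Lemma 1.** *At good times,*

$$\|\nabla\varphi\|_6^3\le C(\Omega,a_*,a^*)\,y,\qquad \|\varphi\|_{W^{2,6}}+\|\lambda\|_{H^1}+\|\Psi_0'(\varphi)\|_6\le CY .$$

*Proof.* As in [2, 15], let $u=\int_0^\varphi\sqrt{a(s)}\,ds$. With $\beta=\Psi_0'(\varphi)$ we have

$$\sigma:=-\sqrt a\,\Delta u=\lambda-\beta,\qquad \partial_nu=0.$$

Let $\beta_k$ be $\beta$ truncated at $\pm k$. It is a nondecreasing Lipschitz function of $u$, so $\nabla\beta_k\cdot\nabla u\ge0$. Testing with $\beta_k^5/\sqrt a$ and letting $k\to\infty$ gives $\|\beta\|_6\le C\|\lambda\|_6$. Hence $\|\Delta u\|_6\le C\|\lambda\|_6$.

Next put $\sigma_k=\lambda-\beta_k\in H^1$. Then

$$-\int|\sigma_k|\sigma_k\Delta u=2\int|\sigma_k|\nabla\sigma_k\cdot\nabla u\le2\|\sigma_k\|_3\,y\,\|\nabla u\|_6 .$$

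In the limit, $\|\sigma\|_3^2\le Cy\|\nabla u\|_6$. The Gagliardo–Nirenberg inequality and Neumann regularity give $\|\nabla u\|_6^2\le C\|u\|_\infty\|\Delta u\|_3\le C\|\sigma\|_3$. Thus $\|\nabla u\|_6^3\le C\|\sigma\|_3^{3/2}\le Cy$, which is the first claim.

Since $|\bar\varphi|<1$, we have $|\beta|\le C\beta(\varphi-\bar\varphi)+C$. Also

$$\int\beta(\varphi-\bar\varphi)=\int(\lambda-\bar\lambda-\sigma)(\varphi-\bar\varphi)\le CY .$$

So $|\bar\lambda|\le CY$, and therefore $\|\lambda\|_{H^1}+\|\beta\|_6+\|u\|_{W^{2,6}}\le CY$. The inequality $\|\nabla u\|_{12}^2\le C\|u\|_\infty\|u\|_{W^{2,6}}$ transfers the last bound to $\varphi$. ∎

**Lemma 2.** *Let $\varphi=\varphi(t)$ with $t$ good, and let $\psi=\varphi(s)$ with $s$ arbitrary. Put $f=\varphi-\psi$ and $g=\int_\psi^\varphi a(z)\,dz$. Then*

$$E_0(\varphi)-E_0(\psi)+\frac{\|\nabla g\|^2}{2a^*}\le\int\lambda f+\frac{\kappa (a^*)^2}4\int f^2|\nabla\varphi|^2,\tag{4}$$

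$$E_0(\varphi)-E_0(\psi)\le\int\lambda f+c_1\kappa^{3/2}\|f\|_\infty\|f\|_*\,y,\tag{5}$$

*where $c_1=c_1(\Omega,a_*,a^*)$.*

*Proof.* Let $H=1/a$. Expanding $\nabla g=a(\varphi)\nabla\varphi-a(\psi)\nabla\psi$ gives the identity

$$\begin{aligned}&\tfrac12a(\psi)|\nabla\psi|^2-\tfrac12a(\varphi)|\nabla\varphi|^2+a(\varphi)\nabla\varphi\cdot\nabla f+\tfrac12a'(\varphi)|\nabla\varphi|^2f\\&\qquad=\frac{|\nabla g|^2}{2a(\psi)}-\tfrac12a(\varphi)^2|\nabla\varphi|^2\big[H(\psi)-H(\varphi)+H'(\varphi)f\big].\end{aligned}$$

The bracket is at most $\kappa f^2/2$. Integrating and using the convexity of $\Psi_0$ gives (4).

Since $f$ has mean zero, $a_*\|f\|^2\le\int fg\le\|f\|_*\|\nabla g\|$. By Lemma 1,

$$\int f^2|\nabla\varphi|^2\le\|f\|_3^2\|\nabla\varphi\|_6^2\le C\big(\|f\|_\infty\|f\|_*\,y\big)^{2/3}\|\nabla g\|^{2/3}.$$

Young's inequality now gives (5). ∎

**Lemma 3.** *The function $E_0(t)$ is absolutely continuous on every $[0,T]$, and $E_0'=\langle\partial_t\varphi,\lambda\rangle$. Consequently $E$ is absolutely continuous and*

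$$E'=-\int b|\nabla\mu|^2+\int\varphi v\cdot\nabla\mu.\tag{6}$$

*Proof.* Write $\delta_h\varphi(t)=\varphi(t+h)-\varphi(t)$. Applying (5) in both orders gives, for a.e. $t$,

$$\int\lambda(t)\delta_h\varphi-R_h\le\delta_hE_0\le\int\lambda(t+h)\delta_h\varphi+R_h,$$

where $R_h=C\|\delta_h\varphi\|_\infty\|\delta_h\varphi\|_*\,(y(t)+y(t+h))$.

We have $\delta_h\varphi/h\to\partial_t\varphi$ in $L^2(H^1)'$. The factor $\|\delta_h\varphi\|_\infty\le2$ tends to zero in measure, because $\varphi\in L^2H^2$. So $R_h/h\to0$ in $L^1$. Thus $E_0$ agrees a.e. with an absolutely continuous function $\tilde E$ having the stated derivative.

Fix any $s\ge0$. Weak lower semicontinuity gives $E_0(s)\le\tilde E(s)$. By (5), $E_0(t)-E_0(s)\le CY(t)\int_s^tY$ for good $t>s$. The average of the right side over $(s,s+h)$ is at most $C\int_s^{s+h}Y^2$, which tends to zero. Hence $\tilde E(s)\le E_0(s)$. ∎

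We will twice use the following fact. On a Hilbert space, let $Q(t)$ be bounded, symmetric, uniformly coercive forms and let $\ell(t)$ be functionals, both of class $W^{1,1}$ in $t$. If $Q(\zeta,\cdot)=\ell$, then differentiating $\frac12\langle\ell,Q^{-1}\ell\rangle$ gives

$$\frac d{dt}\,\tfrac12Q(\zeta,\zeta)=\ell'(\zeta)-\tfrac12Q'(\zeta,\zeta).\tag{7}$$

## 3. Proof of Theorem 2

### 3.1 A monotonicity formula: part 1

Let $T$ range over a compact subset of $(0,\infty)$. All constants below are uniform in $T$. Let $V=-\partial_t\varphi$, and define $G$ by $(G,\cdot)_*=\langle\cdot,\lambda\rangle$, so that $\|G\|_*=y$. By Lemma 3 and (3),

$$P:=(G,V)_*=-E_0'=\int b|\nabla\lambda|^2-\int Z\cdot\nabla\lambda .$$

Integrating $(b^*-b)(b-b_*)|\nabla\lambda|^2\ge0$ gives $\|b\nabla\lambda\|^2+b_*b^*y^2\le(b_*+b^*)\int b|\nabla\lambda|^2$. This yields Kantorovich's inequality

$$\gamma\,y\,\|b\nabla\lambda\|\le\int b|\nabla\lambda|^2 .$$

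Also $\|V\|_*\le\|b\nabla\lambda\|+C$. So for each $\eta\in(0,1)$ there are $N,c>0$ such that

$$P+N\ge(1-\eta)\gamma\,y\|V\|_*,\qquad P+N\ge cY^2.\tag{8}$$

For $0\le t<T$ put

$$f(t)=\varphi(t)-\varphi(T),\qquad D(t)=\|f(t)\|_*,\qquad e(t)=\int_t^T(P+N).$$

Thus $e(t)=E_0(t)-E_0(T)+N(T-t)$. Let $U=\{t\in(0,T):\eta e(t)>N(T-t)\}$. This set is open, and $D>0$ on it. With $\theta=2c_1\kappa^{3/2}$, inequality (5) gives

$$(1-\eta)e\le(G,f)_*+\theta yD\qquad\text{at good times in }U.\tag{9}$$

**Claim.** *Let $\Lambda=\frac1{2(1-\eta)}\big(1+\frac1{(1-\eta)\alpha_0}\big)>1$. Then $e^\Lambda/D$ is nonincreasing on each component of $U$.*

We have $-D'/D=(V,f)_*/D^2$ and $-e'=P+N>0$. We must show $-D'/D\le-\Lambda e'/e$, so we may assume $(V,f)_*>0$.

The vector $2(G,f)_*f/D^2-G$ is a reflection of $G$, so it has norm $y$. Pairing it with $V$ gives a form of Buzano's inequality:

$$\frac{(G,f)_*(V,f)_*}{D^2}\le\frac{P+y\|V\|_*}2 .$$

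Multiply (9) by $(V,f)_*/D^2$. Using (8) and $\frac12+\theta=\gamma/(2\alpha_0)$, we get

$$(1-\eta)\,e\,\frac{-D'}D\le\frac P2+\Big(\frac12+\theta\Big)y\|V\|_*\le(1-\eta)\Lambda\,(P+N).$$

This proves the claim.

We now bound $e(t)$. If $t\notin U$, then $e(t)\le C(T-t)$. Let $t\in U$, and let $s$ be the left endpoint of its component. Then $e(s)\le C(T-s)$. Indeed, either $s>0$ and $s\notin U$, or $s=0$ and $T$ is bounded below.

If $T-s\le2(T-t)$, then again $e(t)\le e(s)\le C(T-t)$. Otherwise $t-s>(T-s)/2$, so by (8) there is a good $s'\in(s,t)$ with $Y(s')\le C$. By (9), $e(s')\le CD(s')$. Since $e$ is bounded, the claim and (8) give

$$e(t)^\Lambda\le CD(t)\le C\int_t^TY\le C\sqrt{(T-t)\,e(t)}.$$

In all cases $\int_t^TY^2\le Ce(t)\le C(T-t)^{1/(2\Lambda-1)}$. The exponent tends to $\alpha_0$ as $\eta\to0$, which proves part 1.

### 3.2 Higher integrability: part 2

Let $I=[t_0,t_1]$ with $t_0$ good. Choose $M\ge1$ bounding $\|Z/\sqrt b\|$ on $I$, and put $X=\|\sqrt b\,\nabla\lambda\|+M$. Then $X$ is comparable to $Y$, and

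$$P\ge X^2-3MX,\qquad \|(b\nabla\lambda-Z)/\sqrt b\|\le X .$$

Take any $\Gamma$ strictly larger than

$$\Gamma(I)=\sup_{s,t\in I}\Big\|\frac{b(\varphi(s))}{b(\varphi(t))}\Big\|_\infty^{1/2}+c_1\kappa^{3/2}\sqrt{\frac{b^*}{b_*}}\ \sup_{s,t\in I}\|\varphi(s)-\varphi(t)\|_\infty .$$

For good $t$ and $t<t'\le t_1$, equation (3) gives

$$\int\lambda(t)\big(\varphi(t)-\varphi(t')\big)=\int_t^{t'}\!\!\int(b\nabla\lambda-Z)(s)\cdot\nabla\lambda(t)\,ds .$$

Hence Lemma 3 and (5) yield

$$\int_t^{t'}X^2\le\big(\Gamma X(t)+3M\big)\int_t^{t'}X.\tag{10}$$

We now use a one-sided version of Gehring's level-set argument [16]. Let $d\omega=X\,dt$ and

$$X^*(t)=\sup_{t<t'\le t_1}\frac{\int_t^{t'}X\,d\omega}{\omega((t,t'))}.$$

This function is lower semicontinuous and finite at $t_0$. It satisfies $X\le X^*\le\Gamma X+3M$ a.e.

For $L>X^*(t_0)$ let $O_L=\{X^*>L\}$. The left endpoint of each component of this open set has $X^*\le L$. Summing over components gives $\int_{O_L}X\,d\omega\le L\,\omega(O_L)$. Therefore $\Phi(L)=\int_{O_L}(X^*-L)\,d\omega$ satisfies, for a.e. such $L$,

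$$\Phi(L)\le\big((\Gamma-1)L+3M\big)\omega(O_L)=-\big((\Gamma-1)L+3M\big)\Phi'(L).$$

So $\Phi(L)\le CL^{-1/(\Gamma-1)}$. Since $2L^2|\{X>2L\}|\le\Phi(L)$, we conclude that

$$Y\in L^p(I)\qquad\text{for all }p<2+\frac1{\Gamma-1}.\tag{11}$$

The number $\Gamma(I)$ is bounded in terms of $\Omega,a,b$, which proves part 2. If $\varphi$ is continuous, then $\Gamma(I)\to1$ as $I$ shrinks to a positive time. In that case $Y\in L^p_{\rm loc}$ for every finite $p$.

### 3.3 Continuity: part 3

For mean-zero $f\in W^{2,6}$ and all $r\le r_0(\Omega)$,

$$\|f\|_\infty+r\|\nabla f\|_\infty\le C\big(r^{-5/2}\|f\|_*+r^{3/2}\|f\|_{W^{2,6}}\big).\tag{12}$$

To see this, note that each $x\in\overline\Omega$ lies in the closure of a ball $B\subset\Omega$ of radius $r$. Let $\Pi$ be the first-order Taylor polynomial of $f$ at $x$, let $S=\sup_B|\Pi|$, and let $\chi$ be a standard cutoff in $B$. Since $W^{2,6}\subset C^{1,1/2}$,

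$$cr^3S^2\le\int\chi\Pi^2=\int\chi\Pi f+\int\chi\Pi(\Pi-f)\le CS\big(r^{1/2}\|f\|_*+r^{9/2}\|f\|_{W^{2,6}}\big).$$

As $|f(x)|+r|\nabla f(x)|\le CS$, (12) follows.

Suppose that $\int_t^{t+h}Y\le Ch^{1-\sigma}$ locally uniformly, and let $\varphi^h(t)=\frac1h\int_t^{t+h}\varphi$. By (3) and Lemma 1, the function $f=\varphi^h-\varphi^{h/2}$ satisfies $\|f\|_*\le Ch^{1-\sigma}$ and $\|f\|_{W^{2,6}}\le Ch^{-\sigma}$. Taking $r=h^{1/4}$ in (12) gives

$$\|f\|_\infty\le Ch^{3/8-\sigma},\qquad\|\nabla f\|_\infty\le Ch^{1/8-\sigma}.$$

Sum over dyadic $h$. It follows that $\varphi$ is continuous in time with values in $C(\overline\Omega)$ if $\sigma<\frac38$, and with values in $C^1(\overline\Omega)$ if $\sigma<\frac18$.

Part 1 allows $\sigma=(1-\alpha)/2$, which is less than $\frac38$ when $\alpha>\frac14$. This proves part 3. Whenever $\varphi$ is continuous, §3.2 allows every $\sigma>0$, so $\nabla\varphi$ is bounded on compact time intervals in $(0,\infty)$.

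### 3.4 Difference quotients: part 4

Fix a compact interval $I_0\subset(0,\infty)$. On it, $\nabla\varphi$ is bounded and $Y\in L^4$. Let $I=[t_0,t_1]\subset I_0$, where $t_0$ is a Lebesgue point of $Y$. Constants $C$ are independent of $I$ and $h$, while $C'$ may depend on $t_0$. With $I_k=[t_0,t_1-k]$, define the finite quantity

$$W=W(h)=\sup_{0<k\le h}\Big(\sup_{I_k}\|\delta_k\varphi\|_*+\|\delta_k\varphi\|_{L^2(I_k;H^1)}\Big).$$

For $t\in I_h$ put $f=\delta_h\varphi$ and

$$z=\int_t^{t+h}v\cdot\nabla\varphi\,ds,\qquad B=\frac1h\int_t^{t+h}b(\varphi)\,ds .$$

Then $\|z\|\le Ch$. Also $\|f\|_{L^4L^2}\le W$, because $\|f\|^2\le\|f\|_*\|\nabla f\|$.

As in [14], we use a weighted inverse Laplacian. Let $u$ be the mean-zero solution of the Neumann problem

$$-\operatorname{div}(B\nabla u)=f+z=\operatorname{div}\int_t^{t+h}b\nabla\mu\,ds .$$

Since $B$ is uniformly Lipschitz in space, the energy and $H^2$ estimates give

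$$\|\nabla u\|\le C\int_t^{t+h}Y,\qquad\|\nabla u\|_{L^4L^6}\le C(W+h).\tag{13}$$

Let $\mathcal N=\frac12\int B|\nabla u|^2$. Then $\mathcal N(t_0)\le C'h^2$ and $\|f\|_*^2\le C(\mathcal N+h^2)$. By (7),

$$\mathcal N'+\int f\,\delta_h\mu=-\int z\,\delta_h\mu-R,\tag{14}$$

where

$$R=\int\big[\delta_h(b\nabla\mu)-B\nabla\delta_h\mu\big]\cdot\nabla u+\frac1{2h}\int\delta_hb\,|\nabla u|^2 .$$

*The left side.* Add (4) for the two orders of $t$ and $t+h$. Since $\nabla\varphi$ is bounded, $\|\nabla f\|\le C(\|\nabla g\|+\|f\|)$. This gives

$$c\|f\|_{H^1}^2\le\int f\,\delta_h\mu+C\|f\|^2 .$$

Moreover $\int_{I_h}\|f\|^2\le|I|^{1/2}W^2$.

*The remainder.* The bracket in $R$ equals $(b(t+h)-B)\nabla\mu(t+h)-(b(t)-B)\nabla\mu(t)$. By Minkowski's inequality, each of $b(t+h)-B$, $b(t)-B$ and $\delta_hb$ has $L^2(I_h;L^3)$ norm at most $CW$. Hölder's inequality and (13) give

$$\int_{I_h}|R|\le C\|Y\|_{L^4(I)}\,W(W+h).$$

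*The drift.* Let $\Sigma=a\nabla\varphi\otimes\nabla\varphi$. At good times, $\mu\nabla\varphi=-\operatorname{div}\Sigma+\nabla(\frac12a|\nabla\varphi|^2+\Psi)$. Therefore, for $t'\in\{t,t+h\}$,

$$\int\mu(t')\,v(s)\cdot\nabla\varphi(s)=\int\Sigma(t'):\nabla v(s)-\int\big(\varphi(s)-\varphi(t')\big)v(s)\cdot\nabla\mu(t').$$

Subtract the two identities and use $\|\delta_h\Sigma\|\le C\|f\|_{H^1}$:

$$\Big|\int z\,\delta_h\mu\Big|\le C\int_t^{t+h}\Big(\|f(t)\|_{H^1}\|\nabla v(s)\|+\sum_{t'}\|\varphi(s)-\varphi(t')\|_6\|v(s)\|_3Y(t')\Big)ds .$$

We have $\nabla v\in L^2L^2$, $v\in L^4L^3$ and $Y\in L^4$. Writing $s=t+k$ and applying Hölder's inequality in $t$, we see that the integral over $I_h$ is at most $ChW$.

Now integrate (14), and apply the result to every step $k\le h$. We obtain

$$W^2\le C'h^2+ChW+C\big(\|Y\|_{L^4(I)}+|I|^{1/2}\big)W^2 .$$

If $|I|$ is small, independently of $t_0$, the last term is absorbed and $W(h)\le C'h$. Hence

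$$\partial_t\varphi\in L^\infty_{\rm loc}(H^1)'\cap L^2_{\rm loc}H^1\subset L^4_{\rm loc}L^2 .$$

The Neumann problem $\operatorname{div}(b\nabla\mu)=\partial_t\varphi+v\cdot\nabla\varphi$ now gives $Y\in L^\infty_{\rm loc}$ and $\nabla\mu\in L^4_{\rm loc}H^1$. Lemma 1 gives $\varphi\in L^\infty_{\rm loc}W^{2,6}$ and $\mu\in L^\infty_{\rm loc}H^1$. Finally,

$$\Delta\mu=b^{-1}\big(\partial_t\varphi+v\cdot\nabla\varphi-\nabla b\cdot\nabla\mu\big)\in L^2_{\rm loc}H^1,$$

so $\mu\in L^2_{\rm loc}H^3$. ∎

## 4. The kinetic energy in case (A)

We prove that for every $I=[t_0,t_1]\subset(0,\infty)$,

$$K(t_1)-K(t_0)=\int_I\langle F,v\rangle.\tag{15}$$

By Theorem 2, or trivially if $\rho$ is constant,

$$\rho\in L^\infty W^{1,\infty},\qquad\partial_t\rho\in L^2L^6,\qquad J\in L^4H^1\qquad\text{on }I.\tag{16}$$

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega_\varepsilon=\{x\in\Omega:d>\varepsilon\}$ and $S_\varepsilon=\Omega\setminus\Omega_\varepsilon$. For small $\varepsilon$ and $x\in S_\varepsilon$, a fixed proportion of the vectors $|\xi|<3\varepsilon$ satisfy $x+\xi\notin\Omega$. Averaging (O) over these vectors gives

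$$\int_I\int_{S_\varepsilon}|v|^3=o(\varepsilon).\tag{17}$$

### Step 1: the test function

A subscript $\varepsilon$ on a function denotes spatial convolution with a standard even mollifier supported in $B_{\varepsilon/2}$. Extend elements of $L^2_\sigma(\Omega_\varepsilon)$ by zero. Their mollifications are then solenoidal and belong to $C_c^\infty(\Omega)$.

Define $\zeta(t)\in L^2_\sigma(\Omega_\varepsilon)$ by

$$\int\rho_\varepsilon\zeta\cdot\psi=\int\rho v\cdot\psi_\varepsilon\qquad\text{for all }\psi\in L^2_\sigma(\Omega_\varepsilon).$$

Put $w=\zeta_\varepsilon$ and $K^\varepsilon=\frac12\int\rho_\varepsilon|\zeta|^2$. By (W3) and (7),

$$K^\varepsilon(t_1)-K^\varepsilon(t_0)=\int_I\Big(\mathcal T(\rho v,v,w)+\mathcal T(J,v,w)+\langle F,w\rangle-\tfrac12\int\partial_t\rho_\varepsilon|\zeta|^2\Big).\tag{18}$$

### Step 2: the correctors

On $\Omega_\varepsilon$ let $r=(\rho v)_\varepsilon-\rho_\varepsilon v_\varepsilon$. Define $\pi_1,\pi_2$ by requiring, for all $\phi\in H^1(\Omega_\varepsilon)$,

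$$\int_{\Omega_\varepsilon}\frac{\nabla\pi_1\cdot\nabla\phi}{\rho_\varepsilon}=\int_{\Omega_\varepsilon}\frac{r\cdot\nabla\phi}{\rho_\varepsilon},\qquad\int_{\Omega_\varepsilon}\frac{\nabla\pi_2\cdot\nabla\phi}{\rho_\varepsilon}=\int_{\Omega_\varepsilon}v_\varepsilon\cdot\nabla\phi .$$

Then $\zeta=v_\varepsilon+e^1+e^2$ on $\mathbb R^3$, where

$$(e^1,e^2)=\Big(\frac{r-\nabla\pi_1}{\rho_\varepsilon},\,-\frac{\nabla\pi_2}{\rho_\varepsilon}\Big)\ \text{ in }\Omega_\varepsilon,\qquad(e^1,e^2)=(0,-v_\varepsilon)\ \text{ outside }\Omega_\varepsilon .$$

For $p=2,3$ we claim

$$\|e^1\|_{L^p(\mathbb R^3)}\le C\varepsilon\sup_{|\xi|\le\varepsilon}\|\tau_\xi v\|_{L^p(\mathbb R^3)},\qquad\|e^2\|_{L^p(\mathbb R^3)}\le C\|v\|_{L^p(S_{2\varepsilon})}.\tag{19}$$

We use the standard $W^{1,p}$ estimate for the Neumann problem with a positive Lipschitz coefficient. Its constant is uniform in $t$ and $\varepsilon$. This follows from (16), because $\Omega_\varepsilon$ is the image of $\Omega$ under a diffeomorphism tending to the identity in $C^2$.

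At a point $x$, the value $r(x)$ is an average of $(\rho(x-\xi)-\rho(x))(v(x-\xi)-v_\varepsilon(x))$ over $|\xi|\le\varepsilon/2$. This gives the first bound in (19).

For the second, extend $\phi$ to $\mathbb R^3$ with $\|\nabla\phi\|_{L^{p'}(\mathbb R^3)}\le C\|\nabla\phi\|_{L^{p'}(\Omega_\varepsilon)}$. Since $v_\varepsilon$ is solenoidal on $\mathbb R^3$ and compactly supported,

$$\Big|\int_{\Omega_\varepsilon}v_\varepsilon\cdot\nabla\phi\Big|=\Big|\int_{\mathbb R^3\setminus\Omega_\varepsilon}v_\varepsilon\cdot\nabla\phi\Big|\le C\|v\|_{L^p(S_{2\varepsilon})}\|\nabla\phi\|_{L^{p'}(\Omega_\varepsilon)} .$$

This proves (19).

Moreover $\operatorname{div}(\rho_\varepsilon^{-1}\nabla\pi_2)=0$ in $\Omega_\varepsilon$. Interior $W^{2,3}$ estimates on Whitney balls give $\|d\,\nabla e^2\|_{L^3(\Omega_{3\varepsilon})}\le C\|e^2\|_{L^3(\mathbb R^3)}$. Use this where $d\ge4\varepsilon$, and use $\|\nabla e^2_\varepsilon\|_3\le C\varepsilon^{-1}\|e^2\|_{L^3(\mathbb R^3)}$ elsewhere. The result is

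$$\|(d+\varepsilon)\nabla e^2_\varepsilon\|_{L^3(\Omega)}\le C\|v\|_{L^3(S_{2\varepsilon})}.\tag{20}$$

### Step 3: all terms but the cubic one

By (19), $\zeta(t)\to v(t)$ in $L^2$ for every $t\in I$. Hence $K^\varepsilon(t)\to K(t)$ for every $t\in I$.

Also $\zeta$ is bounded in $L^\infty L^2$ and tends to $v$ in $L^3L^3$. So $|\zeta|^2\to|v|^2$ in $L^3L^{6/5}$, and by (16),

$$\int_I\!\int\partial_t\rho_\varepsilon|\zeta|^2\to\int_I\!\int\partial_t\rho\,|v|^2 .$$

Poincaré's inequality in $S_{2\varepsilon}$ and (19) bound the $L^2$ norms of $e^1$ and $e^2$ by $C\varepsilon\|\nabla v\|$. Thus $w$ is bounded in $L^2H^1_0$, and it converges weakly there to $v$. We have $F\in L^2H^{-1}$. We also have $|v||J|\in L^2L^2$, since $v\in L^4L^3$ and $J\in L^4L^6$. Therefore

$$\int_I\langle F,w\rangle\to\int_I\langle F,v\rangle,\qquad\int_I\mathcal T(J,v,w)\to\int_I\mathcal T(J,v,v)=-\tfrac12\int_I\!\int|v|^2\operatorname{div}J .$$

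### Step 4: the cubic term

Write $w=(v_\varepsilon)_\varepsilon+e^1_\varepsilon+e^2_\varepsilon$. By (19), $\nabla e^1_\varepsilon\to0$ in $L^3L^3$, so the contribution of $e^1_\varepsilon$ vanishes.

Summing (17) over dyadic boundary layers gives $\int_I\int|v|^3(d+\varepsilon)^{-3/2}\le C\varepsilon^{-1/2}$. By Hölder's inequality, (20) and (17),

$$\Big|\int_I\mathcal T(\rho v,v,e^2_\varepsilon)\Big|\le C\varepsilon^{-1/3}\|v\|_{L^3(I\times S_{2\varepsilon})}\to0 .$$

For the main part we use the commutator of Constantin, E and Titi [9]. Let $U=\rho v$, extended by zero. Then $\operatorname{div}U=v\cdot\nabla\rho$ and $|\tau_\xi U|\le C|\tau_\xi v|+C|\xi||v|$. We have

$$\mathcal T\big(U,v,(v_\varepsilon)_\varepsilon\big)=\int_{\mathbb R^3}\big[(v\otimes U)_\varepsilon-v_\varepsilon\otimes U_\varepsilon\big]:\nabla v_\varepsilon-\tfrac12\int_{\mathbb R^3}(\operatorname{div}U)_\varepsilon|v_\varepsilon|^2 .$$

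The bracket is an average of $\tau_\xi v\otimes\tau_\xi U$, minus $(v_\varepsilon-v)\otimes(U_\varepsilon-U)$. By (O) it is $o(\varepsilon^{2/3})$ in $L^{3/2}(I\times\mathbb R^3)$, while $\nabla v_\varepsilon$ is $o(\varepsilon^{-2/3})$ in $L^3(I\times\mathbb R^3)$. Hence

$$\int_I\mathcal T(\rho v,v,w)\to-\tfrac12\int_I\!\int(v\cdot\nabla\rho)|v|^2 .$$

Since $\partial_t\rho+v\cdot\nabla\rho+\operatorname{div}J=0$, the limit of (18) is (15). ∎

## 5. Case (B) and the proof of Theorem 1

Take $\delta=\frac12-\frac1{p_1}$, with $p_1$ from Theorem 2, and define $p$ by $\frac1p+\frac1q+\frac1{\hat q}=1$. Then $1<p\le p_1$, so $m\in L^p_{\rm loc}L^2$. The form $\int_I\mathcal T$ is bounded on $L^pL^2\times L^{\hat q}L^{\hat r}\times L^qW^{1,r}$.

Smooth compactly supported solenoidal fields are dense among the solenoidal fields in $W_0^{1,r}$. So the time-integrated form of (W3) admits the test field $v(t)$ for a.e. $t>0$. Likewise $v(t)\cdot v(t+h)\in H^1$ is admissible in the continuity equation.

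Write $v_-=v(t)$ and $v_+=v(t+h)$. There is an exact discrete chain rule:

$$\delta_hK=\tfrac12\int\delta_h(\rho v)\cdot(v_-+v_+)-\tfrac12\int\delta_h\rho\;v_-\cdot v_+ .$$

Inserting the two equations gives, for a.e. $t$,

$$\delta_hK=\tfrac12\int_t^{t+h}\Big(\langle F(s),v_-+v_+\rangle+\mathcal T\big(m(s),v(s)-v_+,v_-\big)+\mathcal T\big(m(s),v(s)-v_-,v_+\big)\Big)ds .$$

Multiply by $\chi(t)/h$, where $\chi\in C_c^\infty(0,\infty)$, and integrate in $t$. Expand the differences. After a shift of time, each of the four trilinear terms is an average of integrals

$$\int_0^\infty\chi(t+h_0)\,\mathcal T\big(m(t+h_1),v(t),v(t+h_2)\big)\,dt,\qquad|h_i|\le h .$$

Translations are continuous in $L^pL^2$ and $L^qW^{1,r}$. So all four terms have the same limit, and they cancel in pairs. Thus $K$ agrees a.e. with a continuous primitive $\tilde K$ of $\langle F,v\rangle$.

To see that they agree everywhere, fix $t_0>0$. For a.e. $t>t_0$,

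$$2K(t)-\int(\rho v)(t_0)\cdot v(t)=\int_{t_0}^t\Big(\mathcal T\big(m(s),v(s),v(t)\big)+\langle F(s),v(t)\rangle\Big)ds .$$

Average over $t\in(t_0,t_0+h)$. By weak continuity, the left side tends to $2\tilde K(t_0)-2K(t_0)$. The right side is bounded by

$$\big\||m||v|\big\|_{L^{q'}L^{r'}}\|\nabla v\|_{L^qL^r}+\|F\|_{L^2H^{-1}}\|v\|_{L^2H^1_0},$$

with norms taken over $(t_0,t_0+h)$, and this tends to zero. So (15) also holds in case (B).

**Conclusion of the proof.** In both cases, adding (6) and (15) gives the energy equality between any two times $0<s<t$. As $s\to0$, we have $\sqrt{\rho}\,v(s)\rightharpoonup\sqrt\rho\,v(0)$ in $L^2$, and $E(s)\to E(0)$ by Lemma 3. Hence $\liminf_{s\to0}\mathcal E(s)\ge\mathcal E(0)$. By (W4), $\mathcal E(s)\to\mathcal E(0)$, and (EE) follows. ∎

## 6. Proof of the Corollary

Spatial norms are now over $\mathbb R^3$.

1. Interpolation with $L^\infty L^2$ (if $s\ge4$) or with $L^2L^6$ (if $s\le4$) gives $v\in L^4L^4$. Then
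$$\frac1{|\xi|}\int_I\|\tau_\xi v\|_3^3\le\|\nabla v\|_{L^2L^2}\|\tau_\xi v\|^2_{L^4L^4}\to0 .$$

2. For a.e. $t$ we have $|\xi|^{-1}\|\tau_\xi v\|_3^3\le C|\xi|^{1/2}\|\nabla v\|^3\to0$. The cube of the Besov norm is an integrable majorant, so dominated convergence applies.

3. For $r\ge\frac95$, the Gagliardo–Nirenberg inequality and $v\in L^\infty L^2$ give
$$\|\tau_\xi v\|_3^3\le C|\xi|\,\|\nabla v\|_r\|v\|_{2r'}^2\le C|\xi|\,\|\nabla v\|_r^{5r/(5r-6)} .$$
So item 2 applies. For $r<\frac95$, interpolation with $\nabla v\in L^2L^2$ gives $\nabla v\in L^3L^{9/5}$.

4. We split time by amplitude, following the idea of [11]. Put $g=\|v\|_s^q\in L^{1,\infty}(I)$, $k=q/2\in[1,2)$ and $\ell=|\xi|$. Interpolation gives
$$\ell^{-1}\|\tau_\xi v\|_3^3\le C\ell^{-1}g^{1/2}\|\tau_\xi v\|^{3-k}.$$
Since $v\in L^\infty L^2$, the integral of the right side over $\{g>R\ell^{-2}\}$ is at most $CR^{-1/2}$. Over a set $S\subset\{g\le\vartheta\ell^{-2}\}$ it is at most
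$$C\ell^{2-k}\|g\|_{L^{1/(k-1)}(S)}^{1/2}\|\nabla v\|_{L^2(S;L^2)}^{3-k}\le C\vartheta^{1-k/2}\|\nabla v\|_{L^2(S;L^2)}^{3-k}.$$
Apply this to $\{g\le R^{-1}\ell^{-2}\}$ and to $\{R^{-1}\ell^{-2}<g\le R\ell^{-2}\}$. The measure of the second set tends to zero with $\ell$. So the upper limit in (O) is at most $C(R^{-1/2}+R^{k/2-1})$. Let $R\to\infty$. ∎
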